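\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dualf}{\mathcal{L}}
\newcommand{\ptail}{\widetilde{p}}
\newcommand{\lamax}{\lambda_{\max}}
\newcommand{\lamin}{\lambda_{\min}}
\newcommand{\iprod}[2]{\langle #1, #2 \rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Amini--Wainwright bounds for
operator-induced norms on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini and Wainwright gave two upper bounds on the $L^2$ norm of a function
that lies in a Hilbert ball and is small in the semi-norm induced by a linear
operator. We derive both bounds, with their original hypotheses and constants,
from a single inequality. Its proof uses only the triangle inequality and the
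bound on a quadratic form by its largest eigenvalue.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Hil$ be a Hilbert space compactly embedded in $L^2=L^2(\mathbb{P})$,
where $\mathbb{P}$ is a probability measure, and let $B_\Hil$ be its closed
unit ball. A continuous linear map $\Phi:\Hil\to\reals^n$, such as a list of
point values or of Fourier coefficients, induces the semi-norm
$\|f\|_\Phi:=\|\Phi f\|_2$. The extent to which this semi-norm controls the
$L^2$ norm is recorded by
\begin{equation}\label{eq:R}
R_\Phi(\eps):=\sup\big\{\|f\|_{L^2}^2 \;\mid\; f\in B_\Hil,\
\|f\|_\Phi\le\eps\big\},\qquad \eps\ge0 .
\end{equation}

The main theorem of Amini and Wainwright~\cite[Theorem~1]{AW} consists of two
upper bounds on $R_\Phi$: a general one containing a multiplier $t$, and an
explicit one that holds when a certain Gram matrix is invertible. Their proof
splits $f$ into a finite-dimensional head and a tail. It decouples the two by
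a block matrix inequality~\cite[Appendix~F]{AW}, whose free parameter is later
optimized. The general bound then follows by Lagrange duality. The explicit
bound is proved separately, by reduction to an extremal problem for Fourier
truncation. That problem is in turn reduced to a two-dimensional quadratic
program, which is solved by cases~\cite[Appendices~D and~E]{AW}.

In this note we obtain both bounds from one short computation. There are two
changes. First, the triangle inequality for $\|\cdot\|_\Phi$ replaces the block
matrix inequality and the optimization of its parameter. Second, the head and
the tail share a single norm constraint, so their contributions to the general
bound can be combined by a \emph{maximum} instead of a sum. After this change,
the explicit bound is the general one at a particular value of $t$, and no
extremal problem has to be solved.

The splitting and the multiplier are taken from~\cite{AW}. The shared
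constraint also appears there, in the proof of the explicit bound, but is not
combined with the multiplier. Multipliers for problems like~\eqref{eq:R} are
classical in optimal recovery~\cite{MM}; see~\cite{FL} for a recent treatment.
The closest short argument that we know is the analysis of least squares by
Hinrichs, Krieg, Novak, Prochno and Ullrich~\cite{HKNPU} and by Krieg and
Ullrich~\cite{KU}; see also~\cite{DKU}, and~\cite{CDKU} for noisy data. Like
our first change, it treats the image of the tail as a perturbation of the
data. However, it needs an invertible Gram matrix and gives a larger constant;
see Remark~(b) below. Our proof does not rely on any result from these papers.

Section~\ref{sec:background} fixes the setting. Section~\ref{sec:main} states
the bounds and illustrates them on an example, and Section~\ref{sec:proof}
gives the proof.

\paragraph{Notation:}
We write $\iprod{\cdot}{\cdot}$ and $\|\cdot\|_2$ for the standard inner
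product and norm of $\reals^p$ or $\ell_2$. For symmetric matrices,
$A\preceq B$ means that $B-A$ is positive semidefinite, and $\lamin$ and
$\lamax$ are the extreme eigenvalues. We use the Rayleigh bound
$\iprod{x}{Ax}\le\lamax(A)\|x\|_2^2$ for finite symmetric matrices and for
positive semidefinite operators of finite rank on $\ell_2$.

\section{Background}\label{sec:background}

The setting is that of~\cite{AW}. We recall it in order to write each of the
three norms in coordinates.

\subsection{Hilbert spaces}

Fix an orthonormal sequence $\{\psi_k\}_{k\ge1}$ in $L^2$, which need not be
complete, and weights $\sigma_1\ge\sigma_2\ge\cdots>0$ tending to zero. The
space $\Hil$ consists of the functions
$f=\sum_k\sqrt{\sigma_k}\,\alpha_k\psi_k$ with $\alpha\in\ell_2$, and carries
the inner product of $\ell_2$. We say that $\alpha$ represents $f$. With
$\Sigma:=\operatorname{diag}\{\sigma_1,\sigma_2,\dots\}$, we have
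\begin{equation}\label{eq:norms}
\|f\|_\Hil^2=\|\alpha\|_2^2,\qquad
\|f\|_{L^2}^2=\iprod{\alpha}{\Sigma\alpha}.
\end{equation}

\subsection{Linear operators and semi-norms}

Let $\Psi$ be the infinite Gram matrix with entries
$[\Psi]_{jk}:=\iprod{\Phi\psi_j}{\Phi\psi_k}$. The map
$U:\alpha\mapsto\Phi f$ is bounded from $\ell_2$ to $\reals^n$, and its $k$-th
column is $\sqrt{\sigma_k}\,\Phi\psi_k$. Hence $U^*U$ has the matrix
$\Sigma^{1/2}\Psi\Sigma^{1/2}$, and
\begin{equation}\label{eq:seminorm}
\|f\|_\Phi^2=\iprod{\alpha}{\Sigma^{1/2}\Psi\Sigma^{1/2}\alpha}.
\end{equation}
In particular, this matrix and its principal submatrices are bounded positive
semidefinite operators of rank at most $n$, even when $\Psi$ itself is
unbounded. A subscript $p$ will denote the principal submatrix on the indices
$\{1,\dots,p\}$, and a subscript $\ptail$ the one on $\{p+1,p+2,\dots\}$.

\section{Main result and some consequences}\label{sec:main}

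\subsection{General upper bounds on $R_\Phi(\eps)$}

For $p\in\nats=\{1,2,\dots\}$ and $t\ge0$, define
\begin{align*}
\dualf(t,\Psi_p,\Sigma_p)&:=\max\big\{\lamax\big(\Sigma_p
  -t\,\Sigma_p^{1/2}\Psi_p\Sigma_p^{1/2}\big),\,0\big\},\\
\tau_p&:=\sqrt{\lamax\big(\Sigma_{\ptail}^{1/2}\Psi_{\ptail}
  \Sigma_{\ptail}^{1/2}\big)}.
\end{align*}

\begin{theorem}\label{thm:main}
For all $\eps\ge0$, $p\in\nats$ and $t\ge0$,
\begin{equation}\label{eq:max}
R_\Phi(\eps)\le\max\big\{\dualf(t,\Psi_p,\Sigma_p),\,\sigma_{p+1}\big\}
  +t\,(\eps+\tau_p)^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:general}
R_\Phi(\eps)\le\inf_{p\in\nats}\;\inf_{t\ge0}
\Big\{\dualf(t,\Psi_p,\Sigma_p)+t\,(\eps+\tau_p)^2+\sigma_{p+1}\Big\},
\end{equation}
and, whenever $\lamin(\Psi_p)>0$,
\begin{equation}\label{eq:explicit}
R_\Phi(\eps)\le\Big(1-\frac{\sigma_{p+1}}{\sigma_1}\Big)
\frac{(\eps+\tau_p)^2}{\lamin(\Psi_p)}+\sigma_{p+1}.
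\end{equation}
\end{theorem}

\paragraph{Remark~(a):}
Bounds~\eqref{eq:general} and~\eqref{eq:explicit} are the full statement
of~\cite[Theorem~1]{AW}. For fixed $p$ and $t$, the right-hand side
of~\eqref{eq:max} is smaller than the expression in braces
in~\eqref{eq:general} by $\min\{\dualf(t,\Psi_p,\Sigma_p),\sigma_{p+1}\}$.
This saving is what makes~\eqref{eq:explicit} a special case.

\paragraph{Remark~(b):}
In the present notation, the least squares argument of~\cite{HKNPU,KU} bounds
$\sqrt{R_\Phi(0)}$ by $\sqrt{\sigma_{p+1}}+\tau_p/\sqrt{\lamin(\Psi_p)}$.
Using orthogonality, as in~\cite{DKU}, improves this to
$R_\Phi(0)\le\sigma_{p+1}+\tau_p^2/\lamin(\Psi_p)$. This
is~\eqref{eq:explicit} at $\eps=0$ without the factor
$1-\sigma_{p+1}/\sigma_1$. It gives no information when $\Psi_p$ is singular,
as happens for every $p>n$, whereas~\eqref{eq:max} and~\eqref{eq:general}
allow all $p$.

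\subsection{An illustrative example}

Consider Fourier truncation, $[\Phi f]_i=\iprod{\psi_i}{f}_{L^2}$ for
$i\le n$, and let $0<\eps^2\le\sigma_1$. Here $\Psi_n=I_n$ and $\tau_n=0$, so
that $\dualf(t,\Psi_n,\Sigma_n)=\sigma_1\max\{1-t,0\}$. For $p=n$, the infimum
over $t$ in~\eqref{eq:general} is attained at $t=1$ and equals
$\eps^2+\sigma_{n+1}$. In contrast, taking $t=1-\sigma_{n+1}/\sigma_1$
in~\eqref{eq:max} gives the strictly smaller bound
\[
R_\Phi(\eps)\le\Big(1-\frac{\sigma_{n+1}}{\sigma_1}\Big)\eps^2+\sigma_{n+1}.
\]
Equality is attained by the function whose representative has
$\alpha_1^2=\eps^2/\sigma_1$, $\alpha_{n+1}^2=1-\eps^2/\sigma_1$ and all other
entries zero. Thus the exact formula of~\cite[Appendix~E]{AW}, which is an
ingredient of the original proof, becomes a consequence of the theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $f\in B_\Hil$ with $\|f\|_\Phi\le\eps$. Write its representative as
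$(x,y)$ with $x\in\reals^p$, so that $\|x\|_2^2+\|y\|_2^2\le1$. Let $g$ and
$h$ be the functions represented by $(x,0)$ and $(0,y)$.
By~\eqref{eq:seminorm} and the Rayleigh bound,
$\|h\|_\Phi\le\tau_p\|y\|_2\le\tau_p$. Since $g=f-h$, the triangle inequality
gives
\[
\|g\|_\Phi\le\eps+\tau_p .
\]
Now add and subtract
$t\|g\|_\Phi^2=t\iprod{x}{\Sigma_p^{1/2}\Psi_p\Sigma_p^{1/2}x}$ in the
expression~\eqref{eq:norms} for $\|f\|_{L^2}^2$:
\begin{align*}
\|f\|_{L^2}^2
&=\iprod{x}{(\Sigma_p-t\,\Sigma_p^{1/2}\Psi_p\Sigma_p^{1/2})\,x}
  +\iprod{y}{\Sigma_{\ptail}\,y}+t\,\|g\|_\Phi^2\\
&\le\dualf(t,\Psi_p,\Sigma_p)\,\|x\|_2^2+\sigma_{p+1}\|y\|_2^2
  +t\,(\eps+\tau_p)^2 .
\end{align*}
Because $\|x\|_2^2+\|y\|_2^2\le1$, this proves~\eqref{eq:max}.
Bound~\eqref{eq:general} follows, since the maximum of two nonnegative numbers
is at most their sum.

For~\eqref{eq:explicit}, choose
$t=(1-\sigma_{p+1}/\sigma_1)/\lamin(\Psi_p)\ge0$. Then
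$I_p-t\Psi_p\preceq(\sigma_{p+1}/\sigma_1)I_p$, and therefore
\[
\Sigma_p^{1/2}(I_p-t\Psi_p)\Sigma_p^{1/2}
\;\preceq\;\frac{\sigma_{p+1}}{\sigma_1}\,\Sigma_p
\;\preceq\;\sigma_{p+1}I_p .
\]
So the maximum in~\eqref{eq:max} equals $\sigma_{p+1}$, and~\eqref{eq:max} is
exactly~\eqref{eq:explicit}. \qed

\section{Conclusion}

Both bounds of Amini and Wainwright follow from inequality~\eqref{eq:max}: one
by enlarging a maximum to a sum, the other by substituting a value of $t$. The
hypotheses and constants are unchanged, so the applications in~\cite{AW} to
random sampling and to Sobolev and Fourier-type kernels can use the theorem as
before. What those applications require in addition are estimates of
$\lamin(\Psi_p)$ and $\tau_p$, which we have not revisited.

\end{document}
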